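# No bound for the first fixed point, even with the tree property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitik proved that there is no bound on the power of the first fixed point κ of the aleph function when κ is a strong limit. We show that there is no bound even if, in addition, κ⁺ has the tree property and the approachability property fails at κ. The method also extends Gitik's conclusion, with GCH below, to later fixed points of countable cofinality.

## 1. Introduction

A *fixed point* is a cardinal σ with ℵ_σ = σ. Shelah [Sh] proved that if ℵ_δ is a singular strong limit and δ < ℵ_δ, then $2^{\aleph_\delta}<\aleph_{|\delta|^{+4}}$. Gitik [G] showed that such bounds stop at the first fixed point. Write H(ν) for his hypothesis:

> cf ν = ω, and for every τ < ν the set $\{\alpha<\nu: o(\alpha)\ge\alpha^{+\tau}\}$ is unbounded in ν.

It holds, for example, if ν is the supremum of ω strong cardinals. From GCH and H(ν), Gitik obtains for every λ an extension in which ν is the first fixed point, GCH holds below ν, all cardinals ≥ ν are preserved, and $2^\nu\ge\lambda$.

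Woodin asked whether the tree property at the successor of a singular strong limit κ implies $2^\kappa=\kappa^+$. The following is known.

- Gitik and Sharon [GS] obtained $2^\kappa>\kappa^+$ with the failure of the approachability property AP_κ. Neeman [N1] obtained it with the tree property at κ⁺.
- Sinapova [Si] brought Neeman's result down to $\kappa=\aleph_{\omega^2}$, and Sinapova and Unger [SU] added the tree property at κ⁺⁺. At this cardinal Shelah's bound applies.
- Poveda [P] obtained the tree property at κ⁺ and κ⁺⁺ with $2^\kappa$ arbitrarily large. His κ remains a limit of inaccessible cardinals.

We get an arbitrarily large power together with the tree property at the least cardinal that Shelah's bound allows.

**Theorem A.** Assume GCH. Let κ = μ₀ < μ₁ < ⋯ be supercompact, and suppose H(ν) holds for some ν > sup μₙ. For every cardinal λ > ν there is a generic extension, preserving all cardinals ≥ ν, in which:

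1. κ is the first fixed point and is a strong limit;
2. $2^\kappa\ge\lambda$, and the singular cardinal hypothesis (SCH) holds below κ;
3. there are no κ⁺-Aronszajn trees;
4. AP_κ fails.

Here AP_κ says that there is a sequence ⟨a_β : β < κ⁺⟩ such that club many γ < κ⁺ have a cofinal subset of order type cf γ whose proper initial segments all lie in {a_β : β < γ}.

Clauses 3 and 4 are what is new over [G], and they have two costs. First, the hypothesis is stronger. Some strengthening is unavoidable, since the conclusion implies $\mathrm{AD}^{L(\mathbb R)}$ [St]. Second, below κ we keep SCH but not GCH. I do not know whether GCH can be kept in Theorem A. Without clauses 3 and 4 the method does keep GCH, and it gives the following supplement. Let ⟨φ_β⟩ enumerate the fixed points.

**Theorem B.** Assume GCH, let κ be supercompact, and suppose H(ν) holds for some ν > κ. Let α < κ be zero, a successor, or of cofinality ω, with α < φ_α. For every cardinal λ > ν there is a generic extension, adding no subsets of α and preserving cardinals above ν, in which κ = φ_α, GCH holds below κ, and $2^\kappa\ge\lambda$.

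**Method.** We apply Gitik's forcing at ν, making it the *next* fixed point above κ, with $\nu^\omega\ge\lambda$. We then arrange that $\mu_n=\kappa^{+n}$ and that the cardinals $2^{\mu_n}$ are cofinal in ν. Thus μ = sup μₙ has at least λ subsets, although a measure on $P_\kappa(\mu_n)$ reflects only an interval without fixed points. A diagonal Prikry forcing collapses μ to κ and makes κ the first fixed point.

Before this last step we do not have κ μ⁺-supercompact, as the usual proofs of the tree property require. Instead, every subset of μ⁺ lies in an inner model that omits Gitik's generic and has the necessary embeddings.

The Prikry forcing is a version of that in [GS], and Lemma 2.3 uses Woodin's method of altering a Cohen generic. The tree property argument follows the scheme of [MS], [N1] and [Si]. The use of many mutually generic embeddings, and of an unspecified choice of the future ω₁, is as in [N2]. Claim 1 in Section 5 is Shelah's argument against approachability above a supercompact.

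**Conventions.** Stronger conditions are smaller. "θ-closed" refers to sequences of length < θ. For regular θ > κ, Add(θ,η) consists of the partial functions from η×θ to κ of size < θ. We use three standard facts.

- *Easton's lemma.* If ℙ is θ-cc and ℚ is θ-closed, then ℙ stays θ-cc after forcing with ℚ. Every sequence of ordinals of length < θ in the ℙ×ℚ-extension lies in the ℙ-extension.
- If θ is regular and ℙ×ℙ is θ-cc, then ℙ adds no new subset of θ all of whose proper initial segments are old (see [U]).
- *Silver's theorem.* The least failure of SCH has cofinality ω.

An uncountable cardinal σ is a fixed point exactly when there are σ cardinals below it. So a fixed point is also a fixed point of every inner model. For an infinite cardinal ρ put
$$b_0(\rho)=\rho^{+\omega},\qquad b_{n+1}(\rho)=\rho^{+b_n(\rho)}.$$
These limit cardinals increase strictly to the least fixed point above ρ.

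## 2. The ground model

### Gitik's model

We use Gitik's construction in the following form.

**Theorem 2.1 (Gitik).** Assume GCH and H(ν), and let θ < ν < λ. There is a generic extension W₀ containing a sequence θ < σ₀ < δ₀ < σ₁ < δ₁ < ⋯ of V-inaccessibles, cofinal in ν, with the following properties. Put δ₋₁ = 1 and, in V,
$$\mathbb H_m=\prod_{i\le m}\big(\mathrm{Col}(\sigma_i^{+\delta_{i-1}+1},<\delta_i)\times\mathrm{Col}(\delta_i,<\sigma_{i+1})\big).$$

(a) All cardinals ≥ ν are preserved, and $2^\nu\ge\lambda$ in W₀.

(b) W₀ contains V-generic filters $H_m\subseteq\mathbb H_m$, each projecting to the previous one. Every bounded subset of ν in W₀ lies in some $V[H_m]$.

This is the model $V^{\mathcal P*\langle\mathcal P^{**},\to\rangle}$ of [G, §4], before the final collapse of δ₀ to ω. Our σᵢ, δᵢ are his ρᵢ, κᵢ, chosen above θ. Clause (b) is the analysis of bounded sets given by the Prikry property; see [G, Lemmas 4.2–4.4]. We use nothing else about this forcing.

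We first perform Laver's preparation [L] of κ, using a poset at a given stage only if it preserves GCH. This σ-closed forcing has size κ and preserves GCH. Call the extension V₁. By Laver's argument, κ stays supercompact after any κ-directed closed, GCH-preserving forcing over V₁. As the preparation is small, it preserves H(ν) and the supercompact cardinals above κ.

**Lemma 2.2.** Let θ be regular with κ ≤ θ < ν. Then V₁ has a generic extension W such that:

(i) no subsets of θ are added, cardinals ≥ ν are preserved, GCH holds below ν, and $\nu^\omega\ge\lambda$;

(ii) ν is the least fixed point above θ;

(iii) for each σ < ν there is a model N of GCH, with V₁ ⊆ N ⊆ W and $P(\sigma)^N=P(\sigma)^W$, in which κ is supercompact.

*Proof.* Apply Theorem 2.1 over V₁. Let W = W₀[g], where g is generic for Col(θ⁺,<σ₀), and put $N_m=V_1[g\times H_m]$. In $N_m$, GCH holds and κ is supercompact.

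Every bounded subset of ν in W lies in some $N_{m'}$. By Easton's lemma, $N_m$ and $N_{m'}$ have the same subsets of $\sigma_{m+1}$ when m′ > m. Hence $P(\sigma_{m+1})^W\subseteq N_m$. This gives (iii). It also gives (i), since $\nu^\omega=2^\nu$ for a strong limit ν of cofinality ω.

The cardinals of W in (θ,ν) are the successor cardinals θ⁺, σᵢ and δᵢ, together with the cardinals $\sigma_i^{+\beta}$ for $0<\beta\le\delta_{i-1}+1$. None of these is a fixed point, and there are ν of them. This gives (ii). ∎

### The model W*

From now on μ = sup μₙ, and W is given by Lemma 2.2 with θ = μ⁺.

In V₁, let 𝕃 be the full-support iteration of the ordinary Laver preparations of μ₀, μ₁, …, where the preparation of $\mu_{n+1}$ is $\mu_n^+$-directed closed. It is σ-closed and has size μ⁺. Let L be 𝕃-generic over W. In V₁[L], each μₙ is supercompact and indestructible by μₙ-directed closed forcing, μ⁺ is preserved, and $2^\mu=\mu^+$. The models V₁[L] and W[L] have the same H(μ⁺⁺).

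For the preparation of κ in 𝕃, we use the Laver function given by the usual least-counterexample recursion. That recursion takes place inside $V_\kappa$. It therefore gives a Laver function in every model that has the same $V_\kappa$ and in which κ is supercompact. Consequently **κ is indestructibly supercompact in N[L] for every N as in Lemma 2.2(iii).**

In W[L] put b₀ = μ, $b_{n+1}=\mu^{+b_n}$ and $\nu_n=b_n^{++}$. Then sup νₙ = ν. Let 𝔻 be the full-support product of
$$\mathbb D_0=\mathrm{Col}(\mu_0,<\mu_1),\qquad \mathbb D_n=\mathrm{Col}(\mu_n,<\mu_{n+1})\times\mathrm{Add}(\mu_n,\nu_n)\quad(n\ge1).$$
Let D be generic for 𝔻, and put **W\* = W[L][D]**.

The product $\mathbb D_{<n}$ is μₙ-cc and $\mathbb D_{\ge n}$ is μₙ-directed closed. So every μₙ is preserved. So is μ⁺, since by Easton's lemma it cannot acquire cofinality below any μₙ. The Δ-system lemma and $2^\mu=\mu^+$ show that 𝔻 is μ⁺⁺-cc. Thus all W-cardinals above μ are preserved, and in W\*
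$$\mu_n=\kappa^{+n},\qquad b_n=b_n(\kappa),\qquad 2^\mu\ge\prod_{n\ge1}\nu_n=\nu^\omega\ge\lambda. \tag{1}$$

**Lemma 2.3.** In W\*, for each n ≥ 1, there are a normal fine measure Uₙ on $P_\kappa(\mu_n)$, with ultrapower jₙ : W\* → Mₙ, and an Mₙ-generic filter Kₙ for $\mathrm{Col}(b_n(\kappa)^{++},<j_n(\kappa))^{M_n}$. Moreover $(b_n(\kappa)^{++})^{M_n}=\nu_n$.

*Proof.* Put $\eta=b_n^+$, so that νₙ = η⁺. Take N from Lemma 2.2(iii) with σ = η⁺. Let C be the part of D generic for the product of all the collapses, and let Aᵢ be the generic function for Add(μᵢ,νᵢ). Set
$$N^-=N[L][C\times A_1\times\dots\times A_{n-1}],\qquad N^*=N^-[A_n].$$
These posets are the same in N[L] and W[L]. By indestructibility κ is supercompact in N\*. Counting names gives $\eta^{<\kappa}=\eta$ and $2^\eta=\eta^+$ in N\*.

The models N\* and W\* have the same cardinals up to η⁺. They also have the same subsets of μₙ. Indeed, by Easton's lemma such a set in W\* has a $\mathbb D_{\le n}$-name. That name is coded by a subset of η⁺, so it lies in N[L].

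In N\*, let j : N\* → M be the ultrapower by a normal fine measure on $P_\kappa(\eta)$. Then |j(κ)| = η⁺ < j(κ), and j is continuous at η⁺. Write M = M⁻[j(Aₙ)], where j restricts to an embedding N⁻ → M⁻. The poset 𝔸 = j(Add(μₙ,η⁺)) is j(μₙ)-closed in M⁻. Hence M⁻, like M, contains every η-sequence of ordinals from N\*.

Fix a surjection f : η⁺ → j(κ) in N\*, and let s = sup j″μₙ < j(μₙ). Let A′ agree with j(Aₙ), except that
$$A'(j(\alpha),s)=f(\alpha)\qquad(\alpha<\eta^+).$$

*We claim that A′ is 𝔸-generic over M⁻.* Work first in M⁻, and let O ⊆ 𝔸 be dense open. A *variant* of a condition q is a condition with the same domain that differs from q in at most η places. A condition has at most $j(\mu_{n-1})^\eta=j(\mu_{n-1})$ variants. By closure, any q therefore has an extension q′ such that r ∪ (q′∖q) ∈ O for every variant r of q. Repeating this η⁺ times and taking the union gives a condition all of whose variants lie in O. By density, some q ⊆ j(Aₙ) has this property.

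The first coordinates of dom q are bounded in j(η⁺). By continuity of j at η⁺, dom q contains at most η points (j(α),s). So A′↾dom q belongs to M⁻ and is a variant of q. It lies in O, which proves the claim.

If p ∈ Add(μₙ,η⁺), the second coordinates of dom j(p) are below s. Hence j(p) ⊆ A′ whenever p ⊆ Aₙ. So j↾N⁻ lifts, within N\*, to j′ : N\* → M′ = M⁻[A′]. Define
$$U_n=\{X\subseteq P_\kappa(\mu_n): j''\mu_n\in j'(X)\}.$$
The factor map from Ult(N\*,Uₙ) to M′ sends the class of x ↦ Aₙ(α, sup x) to f(α). Its range therefore contains j(κ)+1, and it is the identity on these ordinals. It follows that Ult(N\*,Uₙ), M′, M⁻ and M have the same $V_{j(\kappa)}$, and that the ultrapower map of Uₙ sends κ to j(κ).

These models compute $b_n(\kappa)^{++}$ as η⁺. Their common poset Col(η⁺,<j(κ)) is η⁺-closed in N\*. Its maximal antichains in these models lie in the common $V_{j(\kappa)}$, which has size η⁺ in N\*. So in N\* we can build a filter Kₙ meeting all of them.

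Finally, $|P_\kappa(\mu_n)|=\mu_n$, and N\* and W\* have the same subsets of μₙ. Thus Uₙ is a normal fine measure in W\*, and its two ultrapowers have the same image of $V_\kappa$. So Kₙ is Mₙ-generic. ∎

Define $\bar{\mathbb D}\in V_1[L]$ like 𝔻, with μ⁺ in place of every νₙ. A *local model* is a model $V'=V_1[L][\bar D]\subseteq W^*$, where $\bar D$ is $\bar{\mathbb D}$-generic over V₁[L]. In a local model κ is supercompact. A local model has the same cardinals ≤ μ⁺ as W\*, and the same sequences of length < κ from μ⁺.

**Lemma 2.4.** Every subset of μ⁺ in W\* belongs to a local model.

*Proof.* By the μ⁺⁺-cc, a nice 𝔻-name for the set involves at most μ⁺ conditions. So it uses, for each n, only Cohen coordinates from a set Zₙ ⊆ νₙ of size μ⁺. Bijections Zₙ → μ⁺ identify the corresponding factor of 𝔻 with $\bar{\mathbb D}$. They turn the name into a member of $H(\mu^{++})^{W[L]}=H(\mu^{++})^{V_1[L]}$. ∎

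## 3. The diagonal Prikry forcing

This section uses only the following data, given for n ≥ 1:

- increasing regular cardinals μₙ > κ = μ₀, with $\mu_n^{<\kappa}=\mu_n$ and supremum μ;
- normal fine measures Uₙ on $P_\kappa(\mu_n)$, with ultrapower maps jₙ into Mₙ;
- functions eₙ sending each inaccessible ρ < κ to a regular cardinal strictly between ρ and the next inaccessible, with jₙ(eₙ)(κ) > μₙ;
- Mₙ-generic filters Kₙ for $\mathrm{Col}(j_n(e_n)(\kappa),<j_n(\kappa))^{M_n}$.

In W\*, Lemma 2.3 supplies these with $e_n(\rho)=b_n(\rho)^{++}$.

Let Yₙ be the set of pairs (x,c) such that $x\in P_\kappa(\mu_n)$, $\rho_x:=x\cap\kappa$ is inaccessible, and $c\in\mathrm{Col}(e_n(\rho_x),<\kappa)$. A subset of Yₙ is *open* if it is closed under strengthening c. Let 𝓕ₙ be the filter generated by the open sets
$$\{(x,c)\in Y_n: x\in\operatorname{dom}F,\ c\supseteq F(x)\},\qquad \operatorname{dom}F\in U_n,\quad [F]_{U_n}\in K_n.$$

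A *stem of length* 0 is a triple (τ,d,c₀), where τ < κ is an infinite cardinal, d ∈ Col(ω,τ) and c₀ ∈ Col(τ⁺⁺,<κ). We call τ the *bottom*. For a stem
$$h=(\tau,d,c_0,x_1,c_1,\dots,x_\ell,c_\ell)$$
of length ℓ, write h ≺ x if $\tau<\rho_x$, $c_\ell\in V_{\rho_x}$ and, when ℓ > 0, $x_\ell\subseteq x$ and $|x_\ell|<\rho_x$. The stems of length ℓ+1 are the sequences h⌢(x,c) with $(x,c)\in Y_{\ell+1}$ and h ≺ x.

A stem g *extends* h if it is at least as long, has the same bottom, has the same xᵢ for i ≤ ℓ, and its collapse conditions contain the corresponding ones of h. There are at most $\mu_\ell$ stems of length ℓ, and each stem extends fewer than κ stems. For h of length n−1, the set {(x,c) ∈ Yₙ : h ≺ x} is in 𝓕ₙ.

**Lemma 3.1.**

(a) 𝓕ₙ is κ-complete.

(b) If $E^h\in\mathcal F_n$ for every stem h of length n−1, then $\{(x,c):(x,c)\in E^h\text{ for all }h\prec x\}\in\mathcal F_n$.

(c) If O ⊆ Yₙ is open, then O or its complement is in 𝓕ₙ.

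*Proof.* Mₙ is closed under μₙ-sequences and Kₙ is generic. So the union of at most μₙ members of Kₙ is in Kₙ. With the κ-completeness of Uₙ this gives (a).

For (b), let $F^h$ witness that $E^h\in\mathcal F_n$, and let F represent $\bigcup_h[F^h]$. In Mₙ, the stems g ≺ jₙ″μₙ of length n−1 are exactly the jₙ(h). By Łoś's theorem, for almost all x and all h ≺ x we have $x\in\operatorname{dom}F^h$ and $F(x)\supseteq F^h(x)$.

For (c), genericity gives c ∈ Kₙ such that either (jₙ″μₙ,c) ∈ jₙ(O), or no extension of c has this property. Take F representing c and apply Łoś's theorem. ∎

A condition in 𝕊 is a pair (h,E). Here h is a stem, of length ℓ say, and E = ⟨Eₙ : n > ℓ⟩ consists of open sets Eₙ ∈ 𝓕ₙ. Put (g,E′) ≤ (h,E) if g extends h, each new pair (xᵢ,cᵢ) of g lies in Eᵢ, and E′ₙ ⊆ Eₙ for the remaining n. The extension is *direct* if the lengths agree.

Fewer than κ conditions with the same stem have a common extension with that stem. In particular 𝕊 is μ⁺-cc. Write h ⊩\* ψ if some condition with stem h forces ψ. This relation persists to extensions of h of the same length.

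**Lemma 3.2.**

(a) For h of length n−1, h ⊩\* ψ if and only if the open set
$$O(h,\psi)=\{y\in Y_n: h^\frown y\text{ is a stem and }h^\frown y\Vdash^*\psi\}$$
belongs to 𝓕ₙ.

(b) Every condition has a direct extension deciding ψ.

*Proof.* (a) The forward direction is immediate. Suppose O = O(h,ψ) ∈ 𝓕ₙ, and choose $(h^\frown y,E^y)\Vdash\psi$ for each y ∈ O. Put Eₙ = O. For m > n, Lemma 3.1(a,b) gives an open $E_m\in\mathcal F_m$ with the following property: if $(x,c)\in E_m$ and some stem g ≺ x of length m−1 extends h⌢y, where y ∈ O, then $(x,c)\in E^y_m$.

An extension of (h,E) whose n-th pair is y is then compatible with $(h^\frown y,E^y)$. So (h,E) forces ψ.

(b) Call g *deciding* if g ⊩\* ψ or g ⊩\* ¬ψ. Suppose (h,E) has no direct extension deciding ψ. Then no extension of h of the same length is deciding.

If g is not deciding, then by (a) and Lemma 3.1(c) the complements of O(g,ψ) and O(g,¬ψ) are in the filter. By Lemma 3.1(b) we can shrink E so that adding a pair from E to a non-deciding stem gives a non-deciding stem. By induction on length, no extension of the resulting condition has a deciding stem. This is absurd. ∎

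Let G be generic for 𝕊, with bottom τ and sequence ⟨xₙ⟩. Put $\rho_n=\rho_{x_n}$ and
$$\mathbb C_\ell=\mathrm{Col}(\omega,\tau)\times\mathrm{Col}(\tau^{++},<\rho_1)\times\prod_{1\le i<\ell}\mathrm{Col}(e_i(\rho_i),<\rho_{i+1}).$$

**Lemma 3.3.** G induces a generic filter on each $\mathbb C_\ell$, and every bounded subset of κ in the extension lies in one of the $\mathbb C_\ell$-extensions. In the extension by G:

- κ = sup ρₙ is a strong limit cardinal;
- the infinite cardinals below κ are ω, τ⁺, τ⁺⁺ and the old cardinals in the intervals [ρₙ,eₙ(ρₙ)];
- |μ| = κ, and all cardinals above μ are preserved.

*Proof.* By density, sup ρₙ = κ and ⋃xₙ = μ. Cardinals above μ are preserved by the chain condition.

Below a condition of length ℓ ≥ 1, 𝕊 is the product of a cone of $\mathbb C_\ell$ and the poset of the remaining coordinates. The first factor has size $\rho_\ell$. In the second, direct extension is $\rho_\ell^+$-closed.

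Let Ż name a subset of $\rho_\ell$. Run through the pairs $(r,\xi)\in\mathbb C_\ell\times\rho_\ell$. At each step, if possible, directly extend the second coordinate q so that (r,q) decides "ξ ∈ Ż". For the final q and each ξ, Lemma 3.2(b) shows that densely many r make (r,q) decide "ξ ∈ Ż". So q forces Ż into the $\mathbb C_\ell$-extension. The remaining assertions follow from the usual properties of finite products of Lévy collapses. ∎

**Lemma 3.4.** Let p have bottom τ, and let Φᵢ, for i < τ⁺, be sets of sentences. Suppose that for each i the conditions forcing some member of Φᵢ are dense below p. Then there is a stem h with bottom τ such that, for unboundedly many i < τ⁺, h ⊩\* ψ for some ψ ∈ Φᵢ.

*Proof.* Take a generic G containing p, and choose pᵢ ∈ G forcing a member of Φᵢ. Since τ⁺ stays regular, there is an unbounded I ⊆ τ⁺ on which the pᵢ have the same length ℓ and the same coordinate d. They share $x_1,\dots,x_\ell$. Their tuples $(c_0,\dots,c_\ell)$ lie in the induced generic filter on the τ⁺⁺-closed poset 𝕂 obtained from $\mathbb C_{\ell+1}$ by omitting Col(ω,τ).

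For $\vec c\in\mathbb K$, let $h(\vec c)$ be the stem formed from τ, d, $x_1,\dots,x_\ell$ and $\vec c$. In the ground model, let Oᵢ be the open set of $\vec c$ such that $h(\vec c)\Vdash^*\psi$ for some ψ ∈ Φᵢ. By closure, the generic filter contains a $\vec c$ which, for every i < τ⁺, either lies in Oᵢ or has no extension in Oᵢ. For i ∈ I the first alternative holds. So $h(\vec c)$ is as required. ∎

## 4. Chains in narrow systems

We return to W\*. Let T = μ⁺×κ, and say that (α,ξ) has *level* α. A *tree order* is a strict partial order on T that strictly increases levels and in which the predecessors of each node are linearly ordered. A chain is *unbounded* if its levels are unbounded in μ⁺. Two downward closed chains with unbounded intersection are equal.

**Lemma 4.1.** In W\*, let ⟨<ₓ : x ∈ X⟩ be tree orders with |X| < μ, and let J ⊆ μ⁺ be unbounded.

(a) Suppose that for all α < β in J there are x, ξ, ζ with (α,ξ) <ₓ (β,ζ). Then some <ₓ has an unbounded chain.

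(b) Let $u_\alpha$ be a node of level α for each α ∈ J. Let 𝓕 be a filter on X such that $\{x:u_\alpha<_xu_\beta\}\in\mathcal F$ for all α < β in J. Then there are <ₓ-chains Bₓ such that $\{x:u_\alpha\in B_x\}\in\mathcal F$ for every α ∈ J.

*Proof.* We may assume X is a cardinal. Take a local model $V'=V_1[L][\bar D]$ containing the orders, J and, in (b), the sequence of nodes. In (b), replace 𝓕 by the filter generated in V′ by the sets $\{x:u_\alpha<_xu_\beta\}$. It suffices to prove the conclusions in V′. Choose k ≥ 2 with $X\le\mu_{k-2}$, and put $\chi=\mu_{k-1}$.

*The embeddings.* The cardinal $\mu_{k+1}$ is supercompact in $V_2=V_1[L][\bar D_{>k}]$. Let π be a μ⁺-supercompactness embedding of V₂ with critical point $\mu_{k+1}$. Then sup π″μ⁺ < π(μ⁺). The map π identifies $\bar{\mathbb D}_{\le k}$ with the first factor of
$$\pi(\bar{\mathbb D}_{\le k})\cong\bar{\mathbb D}_{\le k}\times\mathbb P\times\mathbb Q.$$
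Here ℙ is a product of Cohen forcings at the μᵢ with 1 ≤ i < k, and ℚ is $\mu_k$-closed in V₂.

Force over V′ with $\mathbb P\times\mathbb Q^\chi$, using the full-support power computed in V₂. Call the generics P and ⟨Qᵢ : i < χ⟩. In V′[P][Qᵢ], the embedding π lifts to an embedding πᵢ with domain V′.

Over V₂, the whole forcing is the product of the $\mu_k$-cc poset $\bar{\mathbb D}_{<k}\times\mathbb P$ and the $\mu_k$-closed poset $\bar{\mathbb D}_k\times\mathbb Q^\chi$. By Easton's lemma, ℙ ≅ ℙ×ℙ is $\mu_k$-cc in V′, and $\mathbb Q^\chi$ adds no sequences of length $<\mu_k$ over V′[P]. In particular, the old μ⁺ has cofinality greater than χ in the full extension. The whole forcing also splits into a χ-cc part and a χ-closed part, so χ remains a cardinal.

*Choosing one embedding.* Let γᵢ be the least member of πᵢ(J) above sup π″μ⁺. For x ∈ X and ζ < κ put
$$B^i_{x,\zeta}=\{t\in T:\ \pi_i(t)\text{ precedes }(\gamma_i,\zeta)\text{ in }\pi_i(<_x)\}.$$
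By elementarity this is a downward closed <ₓ-chain. It belongs to V′[P][Qᵢ].

Suppose i ≠ i′ and $B^i_{x,\zeta}\cap B^{i'}_{x,\zeta}$ is unbounded. Then the two chains are equal, so by mutual genericity the chain lies in V′[P]. Each of its bounded initial segments is determined by a single node, and so lies in V′. Since ℙ×ℙ is μ⁺-cc, the chain lies in V′.

Choose α\* ∈ J above the levels of all those intersections $B^i_{x,\zeta}\cap B^{i'}_{x,\zeta}$, with i ≠ i′, that are bounded. Fix x, ζ and a node t of level α\*. By the previous paragraph, there is at most one i such that $B^i_{x,\zeta}$ contains t without being an unbounded chain in V′. There are fewer than χ triples (x,ζ,t). So we can fix i such that:

> (†) every $B^i_{x,\zeta}$ that meets level α\* is unbounded and belongs to V′.

*Proof of (a).* Apply elementarity to the levels π(α\*) < γᵢ of πᵢ(J). As X and κ are below the critical point, some $B^i_{x,\zeta}$ meets level α\*. Now apply (†).

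*Proof of (b).* Let (γᵢ,ζ) be the node of level γᵢ in $\pi_i(\langle u_\alpha:\alpha\in J\rangle)$, and put $B_x^*=B^i_{x,\zeta}$. By elementarity,
$$S_\alpha:=\{x:u_\alpha\in B^*_x\}\in\pi_i(\mathcal F)\qquad(\alpha\in J).$$
By (†), $\langle B^*_x:x\in S_{\alpha^*}\rangle$ is a sequence of fewer than $\mu_k$ members of V′. So it lies in V′[P]. By the chain condition there is a sequence ⟨𝒦ₓ : x ∈ X⟩ in V′ such that each 𝒦ₓ is a family of fewer than $\mu_k$ unbounded downward closed <ₓ-chains, and $B^*_x\in\mathcal K_x$ for $x\in S_{\alpha^*}$.

In V′, choose β ∈ J so large that no two distinct members of any 𝒦ₓ share a node of level β. Let Bₓ be the member of 𝒦ₓ containing $u_\beta$, or ∅ if there is none. For α ∈ J, the set $Z=\{x:u_\alpha\in B_x\}$ lies in V′ and contains $S_{\alpha^*}\cap S_\beta\cap S_\alpha$. Hence πᵢ(Z) = Z ∈ πᵢ(𝓕), and so Z ∈ 𝓕. ∎

## 5. Proof of Theorem A

We force with 𝕊 over W\*, using $e_n(\rho)=b_n(\rho)^{++}$. Clauses 1 and 2 will hold in every generic extension. We then find one condition forcing clauses 3 and 4.

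### Cardinal arithmetic

By Lemma 3.3, κ is a strong limit, κ⁺ is the old μ⁺, and cardinals ≥ ν are preserved. Since |μ| = κ, (1) gives $2^\kappa\ge\lambda$.

An uncountable cardinal below κ is either one of the successor cardinals τ⁺, τ⁺⁺, ρₙ, or lies in an interval $(\rho_n,b_n(\rho_n)^{++}]$. These intervals contain no fixed points even in W\*. The n-th interval contains at least ρₙ cardinals. So κ is the first fixed point.

No ω-sequences of ordinals below κ were added between V and W\*. So in W\* we have $\theta^\omega=\theta$ for all regular uncountable θ < κ. By Silver's theorem SCH holds below κ there. Hence $\theta^\tau=\theta\cdot2^\tau$ in W\* for regular θ with τ < θ < κ.

In W\*[G], every ω-sequence from such a θ lies in the Col(ω,τ)-extension, by Lemma 3.3 and Easton's lemma. Counting names gives $\theta^\omega\le\theta\cdot2^\omega$ in W\*[G]. By Silver's theorem again, SCH holds below κ.

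### Passing to a local model

If there is a κ⁺-Aronszajn tree, a disjoint union of κ copies of it has all levels of size exactly κ. So we can fix a name $\dot<$ for a tree on T whose α-th level is {α}×κ, forced to be Aronszajn if a κ⁺-Aronszajn tree exists.

Also fix a name $\langle\dot a_\beta:\beta<\mu^+\rangle$ for a sequence of subsets of μ⁺, and a club Γ ⊆ μ⁺, which together are forced to witness AP_κ if AP_κ holds. The μ⁺-cc lets us take Γ in W\*. Let Θ be the set of τ such that some condition with bottom τ forces AP_κ.

For a stem h define
$$s<_ht\iff h\Vdash^*s\mathrel{\dot<}t,\qquad a_{\beta,h}=\{\alpha:h\Vdash^*\text{“}\alpha\in\dot a_\beta\text{ and }\dot a_\beta\text{ is countable”}\}.$$
Fewer than κ conditions with stem h have a common extension with stem h. It follows that $<_h$ is a tree order. It also follows that $|a_{\beta,h}|\le\tau$ when h has bottom τ, because τ⁺ becomes ω₁.

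The following two statements hold in W\*.

**(T)** Let τ < κ be an infinite cardinal, let ⟨αᵢ : i < τ⁺⟩ be increasing in μ⁺, and let u be a node of level above all αᵢ. Then there is a stem h with bottom τ such that, for unboundedly many i, u has a $<_h$-predecessor of level αᵢ.

**(A)** If τ ∈ Θ and γ ∈ Γ has cofinality τ⁺, then there is a cofinal A ⊆ γ of order type τ⁺ with the following property. For each α ∈ A there are β < γ and a stem h with $A\cap\alpha\subseteq a_{\beta,h}$.

For (T), apply Lemma 3.4 with $\Phi_i=\{\text{“}(\alpha_i,\xi)\mathrel{\dot<}u\text{”}:\xi<\kappa\}$.

For (A), take p with bottom τ forcing AP_κ. Let Ȧ name a cofinal subset of γ, of order type ω₁, that witnesses approachability at γ. Let ψ(α,β) be the sentence
$$\alpha\in\dot A,\quad\dot A\cap\alpha=\dot a_\beta,\quad\text{and }\dot a_\beta\text{ is countable}.$$
Fix an increasing sequence ⟨γᵢ : i < τ⁺⟩ cofinal in γ. Apply Lemma 3.4 to Φᵢ = {ψ(α,β) : γᵢ ≤ α < γ, β < γ}. We get a stem h such that, for cofinally many α < γ, h ⊩\* ψ(α,β) for some β < γ. Any cofinal set of such α of order type τ⁺ is as required.

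Code the stems by ordinals below μ. By Lemma 2.4, choose a local model V′ containing their length and bottom functions, the sequence of orders $<_h$, the array $\langle a_{\beta,h}\rangle$, Γ and Θ. Statements (T) and (A) hold in V′, because V′ and W\* have the same sequences of length < κ from μ⁺.

In V′, let j : V′ → M be a μ⁺-supercompactness embedding with critical point κ. Put γ = sup j″μ⁺. Then γ < j(μ⁺), γ ∈ j(Γ), and γ has cofinality μ⁺ in both M and V′.

### Approachability

**Claim 1.** μ ∉ j(Θ).

*Proof.* In V′, choose for each β < μ⁺ sets Rₙ(β), increasing in n and with union β, such that:

- |Rₙ(β)| ≤ μₙ;
- each set $a_{\beta',h}\cap\beta$ with β′ < β is contained in some Rₙ(β);
- α ∈ Rₙ(β) implies Rₙ(α) ⊆ Rₙ(β).

This is done by recursion on β. The first two requirements can be met because there are at most μ sets to cover, each of size < κ. For the third, add Rₙ(α) for each α already included.

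Suppose μ ∈ j(Θ), and take A ⊆ γ from (A) in M. For ξ < μ⁺, let $\alpha_\xi$ be the least member of A above j(ξ). There are n < ω and a set Z ⊆ μ⁺ of size μ such that $j(\xi)\in j(R)_n(\alpha_\xi)$ for all ξ ∈ Z.

Choose α ∈ A above all $\alpha_\xi$ with ξ ∈ Z. Then $A\cap\alpha\subseteq j(a)_{\beta',h}$ for some β′ < γ and some h. Choose β < μ⁺ with j(β) > α, β′. For some m ≥ n we have $A\cap\alpha\subseteq j(R_m(\beta))$. By the third requirement, $j''Z\subseteq j(R_m(\beta))$. So $Z\subseteq R_m(\beta)$, contradicting $|R_m(\beta)|\le\mu_m$. ∎

### The tree property

**Claim 2.** There is a stem h₀ with bottom outside Θ such that $<_{h_0}$ has an unbounded chain.

*Proof.* Apply (T) in M to τ = μ, the sequence ⟨j(α) : α < μ⁺⟩ and the node (γ,0). We get a stem h of M, with bottom μ and some length ℓ, and an unbounded I ⊆ μ⁺. For each α ∈ I, the node (γ,0) has a $j(<)_h$-predecessor of level j(α). Any two of these predecessors are comparable.

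Let X be the set of stems of length ℓ with bottom outside Θ. By Claim 1, h ∈ j(X). By elementarity, for all α < β in I there are g ∈ X and ξ, ζ < κ with $(\alpha,\xi)<_g(\beta,\zeta)$. Since $|X|\le\mu_\ell$, Lemma 4.1(a) applies. ∎

Work in W\* again. Let ℓ be the length of h₀, and write the chain as $\langle u_\alpha:\alpha\in J\rangle$, with $u_\alpha$ of level α.

**Claim 3.** Some condition with stem h₀ forces that $\dot<$ has a cofinal branch.

*Proof.* We construct decreasing nonempty final segments $J_m$ of J for m ≥ ℓ, and open sets $E^\alpha_m\in\mathcal F_m$ for m > ℓ and $\alpha\in J_m$. Say that a stem $g=h_0{}^\frown y_{\ell+1}{}^\frown\cdots{}^\frown y_m$ *fits* $\alpha\in J_m$ if $y_i\in E_i^\alpha$ for ℓ < i ≤ m. We maintain:

> if a stem g of length m fits both α < β in $J_m$, then $u_\alpha<_gu_\beta$.

This holds for m = ℓ with $J_\ell=J$.

Given stage m, let $J^g$ be the set of $\alpha\in J_m$ that g fits. There are at most $\mu_m$ such stems g. So we can choose $J_{m+1}$ disjoint from every bounded $J^g$.

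For each unbounded $J^g$, consider the orders $<_{g^\frown y}$ for $y\in Y_{m+1}$, taking the empty order when g⌢y is not a stem. By the induction hypothesis and Lemma 3.2(a), they satisfy the hypothesis of Lemma 4.1(b) with $J^g$ and $\mathcal F_{m+1}$. We obtain $<_{g^\frown y}$-chains $B^g_y$ with
$$\{y:u_\alpha\in B^g_y\}\in\mathcal F_{m+1}\qquad(\alpha\in J^g).$$
For $\alpha\in J_{m+1}$, use Lemma 3.1(b) to choose an open $E^\alpha_{m+1}\in\mathcal F_{m+1}$ such that $u_\alpha\in B^g_y$ whenever $y\in E^\alpha_{m+1}$, g fits α, and g⌢y is a stem. If g⌢y fits both α and β, then $u_\alpha$ and $u_\beta$ both lie in the chain $B^g_y$. This completes the recursion.

The set $J_\omega=\bigcap_mJ_m$ is unbounded. For $\alpha\in J_\omega$ put $p_\alpha=(h_0,\langle E^\alpha_m:m>\ell\rangle)$.

Suppose α < β, and a condition with stem g′ extends both $p_\alpha$ and $p_\beta$. Replacing the initial part of g′ by h₀ gives a stem g that fits both α and β. Since g′ extends g and has the same length, $g'\Vdash^*u_\alpha\mathrel{\dot<}u_\beta$. So no common extension of $p_\alpha$ and $p_\beta$ forces the negation. Thus $\{u_\alpha:p_\alpha\in G\}$ is a chain in every generic extension.

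Some $p_\alpha$ forces this chain to be unbounded. Otherwise each $p_\alpha$ would have an extension forcing a particular bound, and μ⁺ of these extensions would form an antichain. ∎

The condition from Claim 3 forces the tree property at κ⁺, by the choice of $\dot<$. Its bottom is outside Θ, so it also forces that AP_κ fails. Any generic filter containing it gives Theorem A. ∎

If λ is a successor cardinal, further forcing with $\mathrm{Col}(\lambda,2^\kappa)$ makes $2^\kappa=\lambda$ exactly. It adds no subsets of κ⁺, so clauses 1–4 persist.

## 6. Proof of Theorem B

Put τ = max(|α|,ω), and start the preparation of V₁ above τ. Take W from Lemma 2.2 with θ = κ, and work in W.

For n ≥ 1, now put $\mu_n=b_n(\kappa)^+$, so that sup μₙ = ν. By Lemma 2.2(iii), there is a normal fine measure Uₙ on $P_\kappa(\mu_n)$.

Let α₀ be the order type of the set of fixed points ≤ τ. Since τ < φ_α, we have α₀ ≤ α. By the assumption on α, we can write α = α₀ + α₁ + α₂ + ⋯, where each αₙ with n ≥ 1 is zero or a successor. For inaccessible ρ > τ define eₙ(ρ) as follows.

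- If αₙ = 0, let $e_n(\rho)=b_n(\rho)^{++}$.
- Otherwise, let eₙ(ρ) be the successor of the largest of the first αₙ fixed points above ρ.

For smaller ρ put eₙ(ρ) = ρ⁺. In both cases jₙ(eₙ)(κ) > μₙ. The poset $\mathrm{Col}(j_n(e_n)(\kappa),<j_n(\kappa))^{M_n}$ is therefore $\mu_n^+$-closed in W. By GCH below ν, it has only $\mu_n^+$ maximal antichains in Mₙ. So the filters Kₙ exist.

Force with 𝕊, fixing the bottom τ and omitting the coordinate d. Lemmas 3.1–3.3 hold with the same proofs, except that Col(ω,τ) is absent and no subsets of τ are added.

Every bounded subset of κ lies in an extension of W by a finite product of Lévy collapses, so GCH holds below κ. The fixed points below κ are the old ones that are ≤ τ or lie in some (ρₙ,eₙ(ρₙ)]. They have order type α. The n-th interval contains at least ρₙ cardinals, so κ is itself a fixed point. Hence κ = φ_α. Finally, |ν| = κ and cardinals above ν are preserved, so $2^\kappa\ge\lambda$. ∎
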